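\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Se}{\mathbb{S}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\stmod}{\underline{\mathrm{mod}}\text{-}}
\newcommand{\stInn}{\underline{\mathrm{Inn}}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf\Large Stable Calabi--Yau dimension\\[4pt] without explicit bimodule resolutions}

\vspace{20pt}

\begin{minipage}{300pt}\footnotesize
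ABSTRACT. We give short proofs of the two main results of Ivanov and Volkov on
the stable Calabi--Yau dimension. Their bimodule criterion comes down to a
dimension count. Their formulas for the last three families of self-injective
algebras of finite type are obtained from the Auslander--Reiten quiver, with no
bimodule resolutions and no theory of stably inner automorphisms.
\end{minipage}
\end{center}

\section*{Introduction.}

Let $A$ be a finite-dimensional self-injective algebra over a field $k$, with
radical $J$. Its stable category $\stmod A$ is triangulated, with shift
$\Sigma=\Omega^{-1}$. It is called weakly $d$-Calabi--Yau if $\Sigma^d$ is
isomorphic, as a $k$-linear functor, to the Serre functor $\Se$. The least such
$d\ge0$ is the stable Calabi--Yau dimension of $A$, a notion due to K.~Erdmann and
A.~Skowro\'nski \cite{ES}.

For algebras of finite representation type over an algebraically closed field,
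the work of J.~Bia\l kowski, K.~Erdmann, A.~Skowro\'nski and A.~Dugas
\cite{BS,ES,Du} left this dimension open for three families in H.~Asashiba's
classification \cite{As}. S.~O.~Ivanov and Y.~V.~Volkov \cite{IV} proved a general
criterion and used it to settle these families. Our aim is to reprove both results
more simply.

Put $D=\Hom_k(-,k)$ and $A^\vee=\Hom_{A^e}(A,A^e)$. An automorphism $\varphi$ of
$A$ is \emph{stably inner}, written $\varphi\in\stInn(A)$, if the twist
$M\mapsto M_\varphi$ is isomorphic to the identity functor of $\stmod A$.

\begin{maintheorem}[{\cite[Theorem 1.8]{IV}}]\label{A}
Suppose that $A$ has no semisimple blocks and that $A/J$ is separable. For
$d\ge0$ the following are equivalent.
\begin{enumerate}
\item $\stmod A$ is weakly $d$-Calabi--Yau.
\item $\Omega^{d+1}_{A^e}(A)\cong(A^\vee)_\varphi$ with $\varphi\in\stInn(A)$.
\item $\Omega^{-d-1}_{A^e}(A)\cong D(A)_\varphi$ with $\varphi\in\stInn(A)$.
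\end{enumerate}
Each of {\rm(2)} and {\rm(3)} implies {\rm(1)} even if $A/J$ is not separable.
\end{maintheorem}

Separability is automatic over a perfect field and for bound quiver algebras. It
is not stated in \cite{IV}, but it is used there tacitly, and the theorem is false
without it (Subsection \ref{example}).

\begin{maintheorem}[{\cite[Section 3]{IV}}]\label{B}
Over an algebraically closed field of characteristic $p$, the stable Calabi--Yau
dimensions of the three families are those in Table~1.
\end{maintheorem}

\begin{center}
Table 1:\\[5pt]
\small
\begin{tabular}{|l|l|l|}
\hline
Type & Conditions & Dimension\\
\hline\hline
$(A_{2n+1},r,2)$ & $\gcd(r+n+1,2r)=1$ & $l(2n+1)-1$, where $0<l<2r$\\
 & & and $l(r+n+1)\equiv1\pmod{2r}$\\
\cline{2-3}
 & otherwise & $\infty$\\
\hline
$(D_n,r,2)$, & $\gcd(n-1,r)=1$, $p=2$ & $l(2n-3)-1$, where $0<l<2r$\\
$r$ even & & and $l(n-1)\equiv1\pmod{2r}$\\
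\cline{2-3}
 & otherwise & $\infty$\\
\hline
$(D_{3n},\frac13,1)$ & nonstandard & $4n-3$\\
\hline
\end{tabular}
\end{center}

The first section proves Theorem \ref{A}. As in \cite{IV}, and earlier in
\cite{Li} and \cite[Theorem 1.4]{GSS}, a twisted bimodule is recognized by its
action on simple modules; see \cite{CDIM} for that result over a general field.
The argument here needs only right modules and treats (2) and (3) at once.

The larger saving is in Theorem \ref{B}, proved in the second section. The proof in
\cite{IV} imports an explicit minimal bimodule resolution for each family, develops
obstructions to being stably inner, and ends with a calculation on six modules. We
use none of this. In the standard cases the only obstruction beyond the action on
objects is a sign, which is read off from one mesh relation. In the nonstandard
case the point is that a permutation of a two-element set has trivial square. The
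inputs are the structure theorems of Riedtmann, Happel and Asashiba, recalled where
they are needed.

The closest earlier approach to the standard cases is the orbit category method of
Dugas and B.~Keller \cite[Section 9]{Du}, which did not settle these families.
E.~Andreu Juan and M.~Saor\'\i n \cite{AS} later described the Serre functor and the
shift by computing the Nakayama automorphism and the third bimodule syzygy of each
mesh algebra. Lemmas \ref{chi}--\ref{shift} take the place of such computations.
The use of traces and rotated triangles goes back to M.~Van den Bergh's appendix to
\cite{Bo}, and the use of triangle functors as coverings to C.~Amiot \cite{Am}.

\section{The bimodule criterion.}

Modules are finite-dimensional right modules, and $\otimes$ means $\otimes_A$.
Recall that $\Omega^m_{A^e}(A)$ is projective on each side and that tensoring with
it induces $\Omega^m$ on $\stmod A$. For $m\ne0$ it has no nonzero projective
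bimodule summand, because $A^e$ is self-injective.

\subsection{A dimension count.}

\begin{proposition}\label{count}
Let $A$ be as in Theorem \ref{A}, let $U$ be an invertible bimodule and let
$m\ne0$. Then $\Omega^m\cong-\otimes U$ on $\stmod A$ if and only if
$\Omega^m_{A^e}(A)\cong U_\varphi$ for some $\varphi\in\stInn(A)$.
\end{proposition}

\begin{proof}
The ``if'' part is clear for any self-injective algebra. For the converse put
$M=U^{-1}\otimes\Omega^m_{A^e}(A)$. This bimodule is projective on each side, has no
nonzero projective summand, and induces the identity of $\stmod A$. It suffices to
show that $M\cong A_\varphi$ for some automorphism $\varphi$.

Embed $M$ in a projective bimodule $P$. Having no projective summand, $M$ lies in
$\rad P$, which is $JP+PJ$ by separability. The embedding splits as a map of left
modules. So for a semisimple module $S$ it embeds $S\otimes M$ in $(S\otimes P)J$,
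and therefore $S\otimes M$ has no nonzero injective summand. Neither has $S$, since
there are no semisimple blocks. These two modules are stably isomorphic, hence
isomorphic. As $-\otimes M$ is exact, we get
\begin{equation}\label{dim}
\dim(N\otimes M)=\dim N\quad\text{for every module }N.
\end{equation}

The projective module $M_A$ maps onto $(A/J)\otimes M\cong A/J$, so it has $A_A$ as
a summand. By (\ref{dim}) for $N=A$, it is free on one generator $u$. Define an
algebra endomorphism $\psi$ of $A$ by $au=u\psi(a)$. Then
$(\ker\psi)\otimes M\cong(\ker\psi)uA=0$, so $\ker\psi=0$ by (\ref{dim}). Thus
$\psi$ is an automorphism and $M\cong A_{\psi^{-1}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The bimodule $DA$ is invertible. Its inverse is $A^\vee$: from
$D(A^\vee)\cong A\otimes_{A^e}D(A^e)\cong DA\otimes DA$ we get
$A^\vee\cong\Hom_A(DA,A)$. The Auslander--Reiten formula gives
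$\Se\cong\Omega(-\otimes DA)$. So (1) is equivalent to
$\Omega^{-d-1}\cong-\otimes DA$, and also to $\Omega^{d+1}\cong-\otimes A^\vee$.
Apply Proposition \ref{count} to each of these.
\end{proof}

\subsection{Example: an inseparable residue field.}\label{example}

Let $k=\F_2(t)$, $K=k(\sqrt t)$ and $A=K[x]/(x^2)$. Then $\stmod A$ is the category
of finite-dimensional $K$-spaces, which is weakly $0$-Calabi--Yau. The algebra $A^e$
is local and self-injective of dimension $16$, and the bimodule $A$ has simple top
and simple socle. Hence $\Omega^{\pm1}_{A^e}(A)$ have dimension $12$, whereas
$A^\vee$ and $DA$ have dimension $4$. So (1) holds for $d=0$, but (2) and (3) fail.

\section{Algebras of finite type.}

Now $k$ is algebraically closed and $\T=\stmod A$. To say that $A$ has type
$(\Delta,r,t)$ means that its stable Auslander--Reiten quiver is $\Z\Delta/G$, where
$$G=\langle g\rangle,\qquad g=\zeta\tau^{-rm}.$$
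Here $m+1$ is the Coxeter number of the Dynkin tree $\Delta\ne A_1$, and $\zeta$
comes from an automorphism of $\Delta$ of order $t$ with a fixed vertex.

Let $\C$ be the mesh category of $\Z\Delta$, with all signs in the mesh relations
positive. The automorphisms of $\Z\Delta$ act on it. We use the following classical
facts \cite{Ha,BLR}. Over any field, $\C$ is equivalent to the category of
indecomposables in the bounded derived category of a quiver of type $\Delta$. Paths
of length at least $m$ vanish in $\C$. The Serre functor induces a central
automorphism $s$ of $\Z\Delta$, and the shift induces $s\tau^{-1}$. If $\rho$ denotes
an involution of the tree, then
\begin{equation}\label{s}
\begin{aligned}
m&=2n+1,& s&=\rho\tau^{-n}&&\text{for }A_{2n+1},\\
m&=2n-3,& s&=\rho^n\tau^{-(n-2)}&&\text{for }D_n.
\end{aligned}
\end{equation}

An automorphism of $\C$ that fixes the vertices is isomorphic to $\Id$. Indeed, it
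multiplies the arrows by scalars, and these can be removed by rescaling at the
vertices, first on a slice (a tree) and then one mesh at a time. So $s$ and
$s\tau^{-1}$ are the Serre functor and the shift of $\C$ also as functors.

We also recall that irreducible morphisms $\tau x\xrightarrow{u}E\xrightarrow{v}x$
that fill a mesh of a stable category and satisfy $vu=0$ extend to an
Auslander--Reiten triangle. For $u$ is a source map, and the map from its cone to $x$
induced by $v$ is invertible because $v$ is irreducible.

\subsection{A sign character.}

Serre duality on $\C$ amounts to a \emph{trace}: a family of linear forms
$t_x\colon\C(x,sx)\to k$ such that the pairings $(a,b)\mapsto t_x(ba)$ are perfect and
\begin{equation}\label{trace}
t_x(ba)=t_y(s(a)b)\qquad\text{for }a\colon x\to y,\ b\colon y\to sx.
\end{equation}
The spaces $\C(x,sx)$ are one-dimensional and $\Z\Delta$ is connected, so
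(\ref{trace}) determines the trace up to one common scalar. Hence there is a
character $\chi\colon\operatorname{Aut}(\Z\Delta)\to k^*$ with
$$t_{fx}(fu)=\chi(f)\,t_x(u).$$

\begin{lemma}\label{chi}
We have $\chi(s)=1$ and $\chi(\tau)^2=1$. In type $D_n$ we have $\chi(\rho)=-1$.
\end{lemma}

\begin{proof}
For the first claim take $b=\mathrm{id}_{sx}$ in (\ref{trace}).

The left-right reflection $\omega$ of $\Z\Delta$ is an anti-automorphism of $\C$ that
conjugates $\tau$ and $s$ to their inverses. The forms
$u\mapsto t_{\omega sx}(\omega u)$ are again a trace, since for them both sides of
(\ref{trace}) equal $t_{\omega sx}(\omega(a)\omega(b))$. On this trace $\tau$ acts by
$\chi(\tau)^{-1}$. So $\chi(\tau)=\chi(\tau)^{-1}$.

In type $D_n$ let $x$ lie at the end of the arm fixed by $\rho$. Let $a\colon x\to y$ be
the sectional path to a branch vertex, and let $b\colon\tau^{-1}y\to sx$ be the sectional
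path back along the arm. The mesh relation starting at $y$ reads $c_++c_-+c_0=0$,
where $\rho$ interchanges $c_+$ and $c_-$. The mesh relations along the arm give
$c_0a=0$. Thus $\rho(bc_+a)=bc_-a=-bc_+a$. It remains to see that $bc_+a\ne0$. If $z$
is the middle vertex of $c_+$, the two halves of this path are sectional and form bases
of $\C(x,z)$ and $\C(z,sx)$, which are perfectly paired.
\end{proof}

\subsection{Standard algebras.}

Let $A$ be standard, with $r$ an integer. By the definition of standardness, the
indecomposables of $\T$ form the mesh category of $\Z\Delta/G$. This is equivalent to
the orbit category with the same objects as $\C$ and with
$$\T(x,y)=\bigoplus_{j\in\Z}\C(x,g^jy),\qquad b\circ a=g^j(b)\,a\quad
\text{for $a$ of degree $j$}.$$
Since $g$ moves vertices by $2rm$ steps, at most one summand is nonzero. In particular
$\T(x,x)=k$, and an arrow $x\to y$ spans $\T(x,y)$. The automorphisms $s$ and $\tau$
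of $\C$ induce functors on $\T$, denoted by the same letters. For $c\in k^*$ let $[c]$
be the functor that fixes objects and multiplies morphisms of degree $j$ by $c^j$. All
these functors commute.

\begin{lemma}\label{serre}
{\rm(1)} $\Se\cong s\,[\chi(g)]$.

{\rm(2)} For $f\in\langle s,\tau\rangle$ we have $f\,[c]\cong\Id$ if and only if $f\in G$
and $c=1$.
\end{lemma}

\begin{proof}
(1) The forms $t_x$ on $\T(x,sx)=\C(x,sx)$ give perfect pairings in $\T$. For
$a\in\C(x,g^jy)$ and $b\in\C(y,g^{-j}sx)$ they satisfy
$$t_x(b\circ a)=t_{g^jy}\big(s(a)\,g^j(b)\big)=\chi(g)^j\,t_y(s(a)\circ b).$$
This is (\ref{trace}) for the functor $s\,[\chi(g)]$.

(2) The identity maps of $\C$ give isomorphisms $g^j\cong\Id$ on $\T$. Conversely, each
component of an isomorphism $\Id\to f\,[c]$ is $c_x\mathrm{id}_x$ placed in some
degree $j_x$, where $x=g^{j_x}fx$ and $c_x\in k^*$. Naturality for the arrows of
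$\Z\Delta$ shows that $j_x$ and $c_x$ do not depend on $x$. So $f\in G$. Naturality
for $\mathrm{id}_x$, viewed as a morphism $x\to g^{-1}x$ of degree one, then gives $c=1$.
\end{proof}

\begin{lemma}\label{shift}
$\Sigma\tau\cong\Se$.
\end{lemma}

This is well known on objects. What needs proof is that the combinatorial translation
$\tau$ also acts correctly on morphisms.

\begin{proof}
We work with the vertices of $\Z\Delta/G$ and write $t$ for the trace of $\Se$. Complete
the mesh ending at each $x$ to a triangle $(u_x,v_x,w_x)$. Then $w_x$ spans
$\T(x,\Sigma\tau x)$. As $\zeta$ fixes a vertex of $\Delta$, there are signs
$\epsilon_x=\pm1$ that are opposite at the two ends of every arrow. Choose isomorphisms
$\eta_x\colon\Sigma\tau x\to\Se x$ with $t_x(\eta_xw_x)=\epsilon_x$.

Let $a\colon x\to y$ be an arrow. In the diagram
$$\xymatrix@C=38pt{
\tau y\ar[r]^{u_y}\ar[d]_{\rm incl}&E_y\ar[r]^{v_y}\ar[d]^{\rm pr}&
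y\ar[r]^{w_y}\ar@{-->}[d]^b&\Sigma\tau y\ar[d]^{\Sigma\,\rm incl}\\
E_x\ar[r]^{v_x}&x\ar[r]^{w_x}&\Sigma\tau x\ar[r]^{-\Sigma u_x}&\Sigma E_x}$$
the rows are triangles, and both composites in the left square are the arrow
$\tau y\to x$. So $b$ exists, and $ba=w_x$, $\Sigma\tau(a)\,b=-w_y$. Therefore
$$t_y(\Se(a)\eta_x\,b)=t_x(\eta_xba)=\epsilon_x=-\epsilon_y
=t_y(\eta_y\Sigma\tau(a)\,b).$$
The space $\T(\Sigma\tau x,\Se y)\cong\T(x,y)$ is one-dimensional, so
$\Se(a)\eta_x=\eta_y\Sigma\tau(a)$.
\end{proof}

The two lemmas give $\Sigma^d\Se^{-1}\cong s^{d-1}\tau^{-d}[\chi(g)^{d-1}]$, and hence
the following criterion.

\begin{proposition}\label{criterion}
$\T$ is weakly $d$-Calabi--Yau if and only if $s^{d-1}\tau^{-d}\in G$ and
$\chi(g)^{d-1}=1$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{B} for the standard families]
Here $\zeta=\rho$ and $m$ is odd. Put $h=(m+1)/2$. By (\ref{s}),
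$s=\rho^e\tau^{1-h}$, where $e=1$ for $A_{2n+1}$ and $e=n$ for $D_n$. So
$s^{d-1}\tau^{-d}=g^j$ means that $(d+1)h-m=jrm$ and $j\equiv e(d+1)\pmod2$. As $h$ is
prime to $m$, such a $j$ exists exactly when
\begin{equation}\label{arith}
d+1=lm\quad\text{with}\quad l(h+er)\equiv1\pmod{2r}.
\end{equation}
In that case $l$ is odd, and so is $d-1$.

For $A_{2n+1}$ we have $h+er=r+n+1$. If (\ref{arith}) is solvable, then $n+r$ is even.
Since $g=s\tau^{n-rm}$, Lemma \ref{chi} gives $\chi(g)=1$. So (\ref{arith}) is the only
condition.

For $D_n$ with $r$ even we have $h+er=n-1+nr$, and (\ref{arith}) is solvable exactly when
$\gcd(n-1,r)=1$. Then $n$ is even and the congruence reads $l(n-1)\equiv1\pmod{2r}$.
Lemma \ref{chi} gives $\chi(g)=\chi(\rho)=-1$, so the second condition of Proposition
\ref{criterion} says that $p=2$.
\end{proof}

\subsection{Nonstandard algebras.}

Here $p=2$ and $\Delta=D_{3n}$ with $n\ge2$. Put $q=2n-1$, so that $m=3q$ and
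$g=\tau^{-q}$. We use three facts from the classification; the first two are also
recalled in \cite[Sections 1 and 2]{LL}.
\begin{enumerate}
\item[(a)] The nonstandard algebras of a given type are symmetric and derived equivalent to
each other. They are not stably equivalent to the standard algebras of that type \cite{As}.
\item[(b)] For one of them, which we may take as $A$, the category of indecomposable
modules is presented by its Auslander--Reiten quiver and relations with coefficients in
$\F_2$ \cite{R2}.
\item[(c)] Write $\bar x$ for the indecomposable of $\T$ under a vertex $x$ of $\Z\Delta$.
Call a linear functor $\pi\colon\C\to\T$ \emph{well-behaved} if $\pi x=\bar x$ and $\pi$
sends arrows to irreducible morphisms. Such a functor induces bijections
$\bigoplus_j\C(x,g^jy)\to\T(\bar x,\bar y)$ \cite[Section 2]{R1}.
\end{enumerate}

As $A$ is symmetric, $\Se\cong\Sigma^{-1}$. So we must show that $\Sigma$ has order $2q$.

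By (b), $A$ and all its indecomposable modules come by extension of scalars from an
$\F_2$-algebra $A_0$ and modules over it. By the Noether--Deuring theorem $A_0$ has no
other indecomposables. So $\T_0=\stmod A_0$ has the same Auslander--Reiten quiver as $\T$,
and (c) descends to it. Until the last paragraph we take $\C$ over $\F_2$ and consider
well-behaved functors $\C\to\T_0$.

Put $N=3n$ and fix a slice $Q$ of $\Z\Delta$ of the form
$$P_+,\,P_-\longrightarrow P_{N-2}\longrightarrow\dots\longrightarrow P_2
\longrightarrow P_1.$$
Let $B$ be the endomorphism algebra of the sum of its vertices, a path algebra. We
identify $\C$ with the indecomposables of $D^b(B)$, so that $Q$ consists of the
projective modules. Let $S_y$ be the top of $P_y$.

\begin{lemma}\label{lift}
Well-behaved functors exist, and two of them are isomorphic if their restrictions to $Q$
are. Each of them satisfies $\Sigma\pi\cong\pi s\tau^{-1}$.
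\end{lemma}

\begin{proof}
The quiver $\Z\Delta$ is built from $Q$ by adding one vertex at a time, each completing a
mesh. A well-behaved functor takes meshes to triangles, so an isomorphism on $Q$ extends
over each new vertex.

Choose any irreducible morphisms along $Q$ and represent them by module maps. They make
$\bigoplus_{x\in Q}\bar x$ a $B$-$A_0$-bimodule. The derived tensor product with it,
followed by the canonical functor $D^b(A_0)\to\T_0$ of \cite{Ri}, is a triangle functor
$D^b(B)\to\T_0$ that extends our choice. If it takes one half of a mesh to a source or
sink map, it takes the whole mesh to an Auslander--Reiten triangle. By the same induction,
its restriction to $\C$ is isomorphic to a well-behaved functor. By the first paragraph
every well-behaved functor arises in this way, and so commutes with the shift.
\end{proof}

Let $I$ be the $2q$-th power of the radical of $\T_0$. By (c), the $3q$-th power vanishes,
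so $I^2=0$. Also by (c), if $x=y$ or there is an arrow $x\to y$, then
\begin{equation}\label{I}
\T_0(\bar x,\bar y)=\pi\C(x,y)\oplus I(\bar x,\bar y),\qquad
I(\bar x,\bar y)=\pi\C(x,gy).
\end{equation}
Since the field is $\F_2$, the automorphisms of $\bar x$ form the coset
$1+I(\bar x,\bar x)$, and the irreducible morphisms along an arrow $a\colon x\to y$ form
the coset $\pi(a)+I(\bar x,\bar y)$. In particular $\pi(ga)-\pi(a)\in I$.

\begin{lemma}\label{two}
Up to isomorphism there are at most two well-behaved functors, and they have no
nontrivial automorphisms.
\end{lemma}

\begin{proof}
Fix a well-behaved $\pi$. By (\ref{I}) and $I^2=0$, conjugation of a choice of
irreducible morphisms along $Q$ by automorphisms $1+\pi(\gamma_x)$ adds
$\pi(\partial\gamma)$ to it, where
$$\partial\colon\bigoplus_{x\in Q}\C(x,gx)\to\bigoplus_{a\colon x\to y\text{ in }Q}\C(x,gy),
\qquad(\partial\gamma)_a=\gamma_ya-g(a)\gamma_x.$$
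By Lemma \ref{lift}, and since the translates of $Q$ contain all vertices, it suffices to
show that $\partial$ is injective with one-dimensional cokernel.

Group the arrows by their targets. Then $\partial$ is block triangular, and its diagonal
blocks are the restriction maps
$$\Hom_B(P_y,gP_y)\to\Hom_B(\rad P_y,gP_y).$$
Here $gP_y$ is a module, because $q\le N-2$. Such a block has kernel $\Hom_B(S_y,gP_y)$
and cokernel $\Ext^1_B(S_y,gP_y)$. For indecomposables over a Dynkin quiver at most one of
these spaces is nonzero. So we need only compute the Euler form $\langle S_y,gP_y\rangle$.

Write the simple roots as $[S_i]=\varepsilon_i-\varepsilon_{i+1}$ and
$[S_\pm]=\varepsilon_{N-1}\pm\varepsilon_N$. Then $[P_\pm]=[S_\pm]$ and
$[P_i]=\varepsilon_i+\varepsilon_{N-1}$, and $-\langle S_i,M\rangle$ is the coefficient of
$\varepsilon_{i+1}$ in $[M]$. The meshes starting in $Q$ show that $\tau^{-1}$ acts by
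$$\varepsilon_{N-1}\mapsto\varepsilon_{N-2}\mapsto\dots\mapsto\varepsilon_1\mapsto
-\varepsilon_{N-1},\qquad\varepsilon_N\mapsto-\varepsilon_N.$$
Hence $[gP_\pm]=\varepsilon_n\mp\varepsilon_N=[S_n]+\dots+[S_{N-2}]+[S_\mp]$, so that
$\langle S_\pm,gP_\pm\rangle=0$. Likewise $[gP_i]=\varepsilon_n\pm\varepsilon_{i'}$, where
$i'\equiv i-q\pmod{N-1}$. Here $i'\ne i+1$, since $0<q+1<N-1$. So
$\langle S_i,gP_i\rangle$ is $-1$ for $i=n-1$ and $0$ otherwise. Thus one block is
injective with one-dimensional cokernel, and the others are bijective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B} for the nonstandard family]
Composition with $g$ permutes the isomorphism classes of well-behaved functors. There are
at most two, so
$$\pi g^2\cong\pi.$$

\emph{The order of $\Sigma$ divides $2q$.} Put $F=\Sigma^{2q}$. By (\ref{s}),
$s\tau^{-1}=\rho^n\tau^{-(3n-1)}$, so Lemma \ref{lift} gives
$F\pi\cong\pi g^{6n-2}\cong\pi$. Choose an isomorphism $\eta\colon\pi\to F\pi$. For an
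arrow $a\colon x\to y$, write $\pi(ga)=\pi(a)+\pi(\gamma)$ with $\gamma\in\C(x,gy)$. As
$\eta_{gy}-\eta_y\in I$ and $I^2=0$, we have
$$F\pi(ga)\,\eta_x=\eta_y\pi(a)+\eta_{gy}\pi(\gamma)=\eta_y\,\pi(ga).$$
So the families $(\eta_x)$ and $(\eta_{gx})$ are both isomorphisms $\pi g\to F\pi g$. By
Lemma \ref{two} they coincide, that is, $\eta_x$ depends only on $\bar x$. By (c), $\eta$
is then an isomorphism $\Id\cong F$ on $\T_0$. It extends to $\T$.

\emph{The order is exactly $2q$.} Extend $\pi$ to $k$. If $\Sigma^i\cong\Id$ on $\T$, then
$(\rho^n\tau^{-(3n-1)})^i$ preserves every $G$-orbit. As $3n-1$ is prime to $q$, it follows
that $q\mid i$ and that $ni$ is even. It remains to exclude $i=q$ with $n$ even. In that
case $\pi\cong\Sigma^q\pi\cong\pi g^{3n-1}\cong\pi g$. The group $G$ is infinite cyclic and
acts freely on the vertices, so we can conjugate $\pi$ to make $\pi g=\pi$. By (c), $\pi$
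now induces an equivalence from the mesh category of $\Z\Delta/G$ to the indecomposables
of $\T$. So $A$ is stably equivalent to a standard algebra, contrary to (a).

Thus the stable Calabi--Yau dimension is $2q-1=4n-3$.
\end{proof}

\end{document}
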